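\documentclass[aps,pra,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bbm}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\G}{{\cal G}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\claim}[1]{\par\smallskip\noindent{\bf #1. --} }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\done}{$\Box$\par\smallskip}

\begin{document}

\title{Breakdown of the multiplicativity of output purities\\
of Gaussian channels below order one half}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The optimal output $p$-purities of bosonic Gaussian channels are known to be multiplicative for $p>1$. We determine all orders $p>0$ for which multiplicativity holds under Gaussian inputs: it holds for every pair of Gaussian channels if and only if $p\geq 1/2$. For each $p<1/2$ we construct two Gaussian channels, with one input mode each, for which an entangled Gaussian input beats every product input, Gaussian or not. Hence the unrestricted minimal output R\'enyi entropy of Gaussian channels is not additive either. In the same range, no fixed number of channel uses suffices to reach the optimum per use. For rational $p<1/2$, the asymptotic optimum under Gaussian inputs is uncomputable.
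\end{abstract}

\maketitle

\section{Introduction}

Can an entangled input pass through two noisy channels with less loss of purity than every uncorrelated input? If it cannot, an optimization over many channel uses reduces to one over a single use. For general channels this hope has been abandoned. The minimal output R\'enyi entropy is non-additive for $p>1$ \cite{HW}, for $p=1$ \cite{Hastings}, for $p$ close to zero \cite{CHLMW} and, as shown recently, for all $p\geq0$ \cite{LLNW}. Yang and Gour have also studied additivity in a neighbourhood of a product of local minimizers, and found a change of behaviour at $p=1/2$ \cite{YG}.

Bosonic Gaussian channels have so far been an exception. Serafini, Eisert and Wolf \cite{SEW} proved that their maximal output $p$-norms under Gaussian inputs are multiplicative for a large class of single-mode channels if $p>1$, and for generic multi-mode channels if $p=2$. Further cases were treated in Ref.~\cite{Hiroshima}. For gauge-covariant and for gauge-contravariant channels, the restriction to Gaussian inputs was removed in Refs.~\cite{GHG,MGH,GHM}. There the output of the vacuum majorizes every other output, so that additivity holds within each of the two classes at {\em every} order $p>0$. The strongest result without symmetry assumptions is due to Gao and Adesso \cite{GA1,GA2}: for all Gaussian channels and all $p\geq1$, Gaussian inputs are optimal and the minimal output entropy is additive. To our knowledge, no violation has been reported for Gaussian channels at any order.

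In this paper we show that Gaussian channels do violate multiplicativity, and we find the exact range of orders in which the question of Ref.~\cite{SEW} has a positive answer. Under Gaussian inputs, multiplicativity holds for $p\geq1/2$ (Proposition 1). For every $p<1/2$ it fails, both for Gaussian and for unrestricted inputs (Proposition 2). Optimizing over a fixed number of channel uses does not repair the failure (Proposition 3). Under Gaussian inputs, no algorithm can even approximate the asymptotic optimum (Proposition 4).

Proposition 1 is a short extension of an argument of Gao and Adesso, included to show that the threshold is sharp. The other results rest on a new reduction. For weakly squeezing channels, the minimal output entropy is governed by the minimum of a Schatten quasi-norm over an affine space of finite matrices. Such minima can encode arbitrary linear equations between projections.

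Sections \ref{gauss} and \ref{purity} introduce the channels and the measures of purity. Section \ref{mop} contains the reduction, and Section \ref{theo} the four propositions. Section \ref{comme} discusses what remains open. Three auxiliary estimates are proved in the appendices.

\section{Gaussian states and channels}\label{gauss}

\subsection{Gaussian states}

Covariance matrices are normalized so that the vacuum has $\gamma=\id$. A Gaussian state is pure if and only if $\sigma^T\gamma\sigma=\gamma^{-1}$, where $\sigma$ is the symplectic form.

We also use the Bargmann representation \cite{Bargmann}. State vectors are entire functions $F(w)$, the creation and annihilation operators are $w_i$ and $\partial_i$, and the monomials $\prod_i w_i^{k_i}/\sqrt{k_i!}$ form the number basis. The pure Gaussian states with vanishing first moments are
\be
F(w)\propto e^{w^TQw/2},\qquad Q=Q^T,\quad \|Q\|<1 , \label{barg}
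\ee
where $\|\cdot\|$ is the operator norm.

Let the modes be divided into two parties $B$ and $E$, with variables $w=(x,y)$. Local Gaussian unitaries turn the state (\ref{barg}) into a product of vacua and of two-mode squeezed vacua, with squeezing parameters $r_1\geq r_2\geq\dots\geq0$ \cite{BR}. Let $H$ be the $BE$ block of $Q$, and let $s_j(\cdot)$ denote decreasingly ordered singular values. In App.~\ref{squeeze} we show that
\be
s_j(H)\;\leq\;\tfrac12\sinh 2r_j\;\leq\;\frac{s_j(H)}{1-\|Q\|^2}\;. \label{sandwich}
\ee

\subsection{Gaussian channels}

A Gaussian channel acts on characteristic functions as $\chi(\xi)\mapsto\chi(X\xi)e^{-\xi^TY\xi/4}$, and hence on covariance matrices as
\be
\gamma\longmapsto X^T\gamma X+Y .
\ee
It can be realized by appending modes in the vacuum, applying a Gaussian unitary, and discarding an environment $E$ to leave the output $B$ \cite{CEGH}. The channels constructed below have more output than input modes. Adding input modes which are simply discarded makes $X$ square, as in Ref.~\cite{SEW}, and changes none of the optima considered here.

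\subsection{Weakly squeezing channels}\label{weak}

By a {\em pencil} we mean an affine map
\be
G(Z)=\Lambda+UZV^T
\ee
defined on complex symmetric $n\times n$ matrices $Z$. Here $\Lambda$ is a real $d\times d$ matrix, and $U,V$ are real $d\times n$ matrices of rank $n$. The direct sum $G_1\oplus G_2$ is the pencil with data $\Lambda_1\oplus\Lambda_2$, $U_1\oplus U_2$ and $V_1\oplus V_2$. Its argument $Z$ is {\em not} required to be block diagonal.

We associate a family of channels with each pencil. Multiplying $U$ and $V$ on the right by $(U^TU+V^TV)^{-1/2}$ does not change the range of $G$. Whenever channels are discussed we assume that this has been done, so that $U^TU+V^TV=\id$. Put
\be
W=\begin{pmatrix}U\\V\end{pmatrix},\qquad
\hat\Lambda=\begin{pmatrix}0&\Lambda\\ \Lambda^T&0\end{pmatrix}.
\ee
Let $B$ and $E$ have $d$ modes each, and let $\delta\geq0$ with $\delta\|\Lambda\|<1$. The operators
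\be
D(\xi)=\xi^T(\partial-\delta\hat\Lambda w)
=e^{\delta x^T\Lambda y}\,(\xi^T\partial)\,e^{-\delta x^T\Lambda y},
\qquad \xi\in{\mathbb R}^{2d},
\ee
commute with each other and satisfy $[D(\xi),D(\xi')^\dagger]=\xi^T(\id-\delta^2\hat\Lambda^2)\xi'$. Apply the Gram--Schmidt procedure for this scalar product to a basis of $\ker W^T$ followed by the columns of $W$. This gives $2d$ canonical annihilation operators, which are related to the $\partial_i$ by a Gaussian unitary. Let $J_\delta$ be the isometry that prepares the first $2d-n$ of these modes in their vacuum and places the input in the last $n$. Then
\be
\Phi_{G,\delta}(\rho)={\rm tr}_E\,[J_\delta\rho J_\delta^\dagger]
\ee
is a Gaussian channel from $n$ to $d$ modes. Its matrices $X_\delta,Y_\delta$ are continuous in $\delta$. They have algebraic entries if $\delta$ and the pencil do. Direct sums of pencils correspond to tensor products of channels.

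The range of $J_\delta$ is the joint kernel of the $D(\xi)$ with $W^T\xi=0$. It therefore consists of the normalizable functions
\be
F(x,y)=e^{\delta x^T\Lambda y}\,f(U^Tx+V^Ty) \label{range}
\ee
with $f$ entire. The vacuum is mapped to the state with constant $f$, and $(J_0f)(w)=f(W^Tw)$. The pure Gaussian inputs with vanishing first moments are mapped onto the states (\ref{barg}) that have the form (\ref{range}). For $\delta>0$ these are given by
\be
Q=\delta(\hat\Lambda+WZW^T),\qquad H=\delta\,G(Z), \label{gin}
\ee
where $Z$ is any symmetric matrix for which $\|Q\|<1$.

\section{Measures of purity}\label{purity}

The $p$-purity $\|\rho\|_p=(\tr\rho^p)^{1/p}$ carries the same information as the R\'enyi entropy
\be
S_p(\rho)=\frac{\ln\tr\rho^p}{1-p},\qquad p\in(0,\infty),
\ee
where $p=1$ is understood as a limit. A purer state has a larger $\|\rho\|_p$ if $p>1$ and a smaller one if $p<1$. We work with entropies in order to treat both ranges alike. For the reduction to $B$ of a pure Gaussian state,
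\be
S_p=\sum_j e_p(r_j),\qquad
e_p(r)=\frac{\ln(\cosh^{2p}r-\sinh^{2p}r)}{p-1}\;. \label{ep}
\ee
With $u=-\ln\tanh r$, differentiation gives
\be
e_p'(r)=\frac{2p}{|p-1|}\,\frac{\sinh(|p-1|u)}{\sinh(pu)}>0 . \label{deriv}
\ee
Since $x\coth x$ increases for $x>0$, this expression is non-increasing in $u$ exactly when $|p-1|\leq p$. Thus $e_p$ is increasing for all $p$, and convex if and only if $p\geq1/2$.

For $p<1/2$ we always write $q=2p\in(0,1)$. For a matrix $A$ we define
\be
T(A)=\sum_js_j(A)^q,\qquad
T_R(A)=\sum_j\min\{s_j(A),R\}^q,\qquad
L(A)=\sum_j\min\{s_j(A),1\}.
\ee
For $R\geq1$ one has $L\leq T_1\leq T_R\leq\min\{T,R^qT_1\}$. We shall use the following standard facts \cite{Bhatia}.
\begin{itemize}
\item[(F1)] $T$, $T_R$ and $L$ are subadditive. This is Rotfel'd's theorem, valid for $\sum_j\phi(s_j(A))$ with any concave non-decreasing $\phi$ such that $\phi(0)=0$.
\item[(F2)] If $A$ is block triangular with square diagonal blocks $A_i$, then $T(A)\geq\sum_iT(A_i)$. To see this, multiply $A$ by a block diagonal unitary that makes each $A_i$ positive semidefinite, and apply Weyl's inequality $\sum_j|\lambda_j(A)|^q\leq T(A)$ for the eigenvalues.
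\item[(F3)] Singular values do not increase on passing to a submatrix. Moreover $|s_j(A)-s_j(A')|\leq\|A-A'\|$, and $s_{j+k}(A')\leq s_j(A)$ if $A-A'$ has rank at most $k$.
\end{itemize}

\section{Optimal output purities}\label{mop}

Let $\G$ be the set of Gaussian states. For a Gaussian channel $\Phi$ we define
\be
S_p(\Phi)=\inf_\rho S_p(\Phi(\rho)),\qquad
S_p^\G(\Phi)=\inf_{\rho\in\G}S_p(\Phi(\rho)),\qquad
\bar S_p^\G(\Phi)=\inf_{N\geq1}\frac{S_p^\G(\Phi^{\otimes N})}{N}\;.
\ee
Product inputs show that these quantities are subadditive, so the last infimum is also the limit as $N\to\infty$. Multiplicativity of the optimal output $p$-purity means additivity of $S_p$, or of $S_p^\G$ under Gaussian inputs.

Pure inputs suffice in all cases. Indeed, $\tr\rho^p$ is convex for $p>1$ and concave for $p<1$, the von Neumann entropy is concave, and a Gaussian state is a mixture of displaced copies of a pure Gaussian state \cite{SEW}. Displacing the input does not affect the output spectrum.

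For $p<1/2$ and a pencil $G$, set
\be
m(G)=\min_{Z=Z^T}T(G(Z)),\qquad m_N(G)=m(G^{\oplus N}).
\ee
The minimum exists because $U$ and $V$ are injective. It determines the Gaussian optimum at weak squeezing, uniformly in the number of uses.

\claim{Lemma 1}{\em Let $p\in(0,1/2)$, let $G$ be a pencil and let $\varepsilon>0$. There is a $\delta_0>0$ such that, for all $0<\delta\leq\delta_0$ and all $N$,
\be
\left|(1-p)\,S_p^\G(\Phi_{G,\delta}^{\otimes N})-\delta^qm_N(G)\right|\leq\varepsilon\,\delta^qm_N(G).
\ee
If $p$, $\varepsilon$ and $G$ are rational, a rational $\delta_0$ can be computed from them.}

\pf Fix $\lambda>\|\Lambda\|$, and put $\ell=s_n(U)s_n(V)\in(0,1]$ and $R=\delta^{-1/2}$. All estimates will depend on the pencil only through $\lambda$ and $\ell$. These are the same for $G^{\oplus N}$ as for $G$, so it is enough to consider $N=1$.

In App.~\ref{trunc} we show that, if $R>4\lambda/\ell$, then for each symmetric $Z$ there is a symmetric $Z'$ with
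\be
\lambda+\|Z'\|\leq R,\qquad T(G(Z'))\leq(1+\omega)\,T_R(G(Z)),\qquad
\omega=\frac{(4/\ell)^q}{q\ln[\ell R/(4\lambda)]}\;. \label{cut}
\ee
Note that $\omega\to0$ as $\delta\to0$. Define $h$ by $h(\frac12\sinh2r)=(1-p)e_p(r)$. By Eqs.~(\ref{ep}) and (\ref{deriv}), $h$ is increasing and $h(\zeta)=\zeta^q(1+O(\zeta^q))$ as $\zeta\to0$.

For any pure Gaussian input, Eqs.~(\ref{sandwich}) and (\ref{gin}) give
\be
(1-p)S_p\geq\sum_jh\big(\delta\min\{s_j(G(Z)),R\}\big)
\geq\big(1-O(\delta^{q/2})\big)\,\delta^q\,T_R(G(Z)).
\ee
By \eq{cut}, $T_R(G(Z))\geq m(G)/(1+\omega)$, which yields the lower bound.

For the upper bound, apply \eq{cut} to a minimizer $Z$ and insert $Z'$ in \eq{gin}. Then $\|Q\|\leq\delta R=\sqrt\delta$, and \eq{sandwich} gives
\be
(1-p)S_p\leq\sum_jh\Big(\frac{\delta\,s_j(G(Z'))}{1-\delta}\Big)
\leq\big(1+O(\delta^{q/2})\big)(1+\omega)\,\delta^qm(G).
\ee
The implied constants come from the Taylor remainder of an explicit function of one variable, so $\delta_0$ can be computed. \done

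For a fixed number of uses, non-Gaussian inputs do not improve on this value to leading order.

\claim{Lemma 2}{\em For $p\in(0,1/2)$, every pencil $G$ and every fixed $N$,
\be
\lim_{\delta\to0+}\;\delta^{-q}(1-p)\,S_p(\Phi_{G,\delta}^{\otimes N})=m_N(G).
\ee}

\pf Replacing $G$ by $G^{\oplus N}$, we may take $N=1$. Lemma 1 provides the upper bound. For the lower bound, choose pure inputs $\psi_\delta$ whose output entropy is within $\delta$ of the infimum. This entropy tends to zero. Since $S_2\leq S_p$, it follows that $\tr[\Phi_{G,\delta}(\psi_\delta)^2]\to1$. By App.~\ref{coherent}, we may displace $\psi_\delta$ and adjust its phase so that $F=J_\delta\psi_\delta$ converges in norm to the vacuum.

Let ${\sf F}$ be the matrix of coefficients of $F$ in the number bases of $B$ and $E$. The output $\rho$ satisfies $\tr\rho^p=\sum_js_j({\sf F})^q$. The submatrix of ${\sf F}$ with at most one photon on either side is
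\be
\left.\begin{pmatrix}F&\partial_y^TF\\ \partial_xF&\partial_x\partial_y^TF\end{pmatrix}\right|_{0}
=F(0)\begin{pmatrix}1&0\\ \alpha&\id\end{pmatrix}
\begin{pmatrix}1&0\\0&H\end{pmatrix}
\begin{pmatrix}1&\beta^T\\0&\id\end{pmatrix}, \label{ldu}
\ee
where $\alpha=\partial_x\ln F$, $\beta=\partial_y\ln F$ and $H=\partial_x\partial_y^T\ln F$, all evaluated at the origin. Norm convergence implies that $F(0)\to1$ and $\alpha,\beta,H\to0$.

Now \eq{range} shows that $H=\delta G(Z)$, where $\delta Z$ is the Hessian of $\ln f$ at the origin. This matrix is symmetric whether or not the input is Gaussian, so $T(H)\geq\delta^qm(G)$. The triangular factors in \eq{ldu} tend to the identity. Hence (F3) gives $s_{j+1}({\sf F})\geq(1-o(1))s_j(H)$, and
\be
\Sigma:=\sum_{j\geq2}s_j({\sf F})^q\geq(1-o(1))\,\delta^qm(G).
\ee
By normalization, $s_1({\sf F})^q\geq s_1({\sf F})^2\geq1-s_2({\sf F})^{2-q}\,\Sigma$, and $s_2({\sf F})\to0$. Therefore $\tr\rho^p\geq1+(1-o(1))\delta^qm(G)$. Taking the logarithm proves the claim. \done

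\section{Multiplicativity statements}\label{theo}

We begin with the positive result. The geometric mean argument in its proof is that of Refs.~\cite{GA1,GA2}, where $p\geq1$. The only addition is the convexity of $e_p$ down to $p=1/2$.

\claim{Proposition 1}{\em For $p\geq1/2$ and arbitrary Gaussian channels,
$S_p^\G(\Phi_1\otimes\Phi_2)=S_p^\G(\Phi_1)+S_p^\G(\Phi_2)$.}

\pf Dilate the two channels separately. A pure input $\gamma$ leads to a pure covariance matrix $\Gamma(\gamma)=S^T(\gamma\oplus\id)S$ on $BE$, with $S$ symplectic. Let $\Theta=\id_B\oplus(-\id_E)$, and let $\mu_i$ be the eigenvalues of $\Gamma^{-1}\Theta\Gamma\Theta$. They are invariant under symplectic transformations local to $B$ and $E$. In the normal form, each squeezed pair contributes $e^{4r_j}$ and $e^{-4r_j}$ twice, and each vacuum mode contributes ones. Thus
\be
S_p=\frac14\sum_ie_p(|\ln\mu_i|/4),\qquad \sum_i\ln\mu_i=0 . \label{mu}
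\ee

The geometric mean $A\#A'=A^{1/2}(A^{-1/2}A'A^{-1/2})^{1/2}A^{1/2}$ of positive definite matrices is symmetric and jointly monotone \cite{BhatiaPD}. It commutes with congruences, inversion, direct sums and exterior powers. Let $\gamma'$ be obtained from $\gamma$ by changing the sign of all quadratures of the second input. Then $\gamma_*=\gamma\#\gamma'$ is pure and invariant under this sign change, so it describes a product state. Also $\Gamma(\gamma_*)=\Gamma(\gamma)\#\Gamma(\gamma')$.

The matrices $\Gamma(\gamma)$ and $\Gamma(\gamma')$ have the same $\mu_i$, because they differ by a sign change that commutes with $\Theta$. The product of the $k$ largest $\mu_i$ is the least $\mu$ for which $\wedge^k(\Theta\Gamma\Theta)\leq\mu\wedge^k\Gamma$, and this inequality passes to geometric means. Hence the vector $(\ln\mu_i)$ of $\gamma_*$ is majorized by that of $\gamma$. For $p\geq1/2$ the function $x\mapsto e_p(|x|/4)$ is convex. By \eq{mu}, the output entropy of $\gamma_*$ is at most that of $\gamma$. \done

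From now on $p<1/2$. By Lemmas 1 and 2, we need pencils on which $m$ is not additive. Our tool is a way of imposing a linear constraint on $Z$, at the price of two more output modes.

Let $G$ be a pencil, let $a,b$ be real row vectors of length $n$, and let $c\in{\mathbb R}$. Write $\Delta(Z)=aZb^T-c$. For $\kappa>0$ define
\be
G'(Z)=\begin{pmatrix}
\kappa^2&\kappa\,aZV^T&\kappa^2\Delta(Z)\\
0&G(Z)&\kappa\,UZb^T\\
0&0&\kappa^2
\end{pmatrix}. \label{gadget}
\ee
This is again a pencil, with data
\be
\Lambda'=\begin{pmatrix}\kappa^2&0&-\kappa^2c\\0&\Lambda&0\\0&0&\kappa^2\end{pmatrix},\qquad
U'=\begin{pmatrix}\kappa a\\U\\0\end{pmatrix},\qquad
V'=\begin{pmatrix}0\\V\\ \kappa b\end{pmatrix}.
\ee
We keep the same notation for $N$ copies, with all coefficients tensored with $\id_N$. Then $Z$ consists of $N\times N$ blocks $Z_{vw}=Z_{wv}^T$, and $\Delta(Z)=\sum_{v,w}a_vb_wZ_{vw}-c\id_N$. We call
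\be
{\cal E}(Z)=T(G'(Z))-2N\kappa^{2q}
\ee
the {\em excess} of $Z$.

\claim{Lemma 3}{\em Let $\eta>0$. For all sufficiently large $\kappa$, the following hold for all $N$ and $Z$:
\begin{itemize}
\item[(i)] ${\cal E}(Z)\geq T(G(Z))$;
\item[(ii)] if ${\cal E}(Z)\leq N/\eta$, then $T_1(\Delta(Z))\leq\eta N$;
\item[(iii)] if $\Delta(Z)=0$ and $\|Z\|\leq1/\eta$, then ${\cal E}(Z)\leq T(G(Z))+\eta N$.
\end{itemize}
For rational data, a suitable integer $\kappa$ can be computed.}

\pf Statement (i) follows from (F2).

For (ii), consider the submatrix formed by the four corner blocks of \eq{gadget}. A singular value decomposition of $\Delta$ shows that its singular values are $\kappa^2e^{\pm\theta_j}$, where $2\sinh\theta_j=s_j(\Delta)$. By (F3),
\be
{\cal E}(Z)\geq2\kappa^{2q}\sum_{j=1}^N(\cosh q\theta_j-1).
\ee
Take $\kappa$ so large that every $j$ with $s_j(\Delta)^q>\eta/2$ contributes at least $2/\eta^2$ to the right hand side. There are then at most $\eta N/2$ such indices, whence $T_1(\Delta)\leq\eta N$.

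In case (iii), $\|aZV^T\|$ and $\|UZb^T\|$ are bounded by a constant $K$ independent of $N$ and $\kappa$. Split $G'(Z)$ into its first block row, its central block and its last block column. By (F1),
\be
T(G'(Z))\leq T(G(Z))+2N(\kappa^4+\kappa^2K^2)^{q/2}
\leq T(G(Z))+2N\kappa^{2q}+qNK^2\kappa^{2q-2}.
\ee
Since $q<1$, the last term is at most $\eta N$ for large $\kappa$. Both conditions on $\kappa$ are explicit. \done

Our main result follows by constraining one of two copies of a $2\times2$ pencil.

\claim{Proposition 2}{\em For every $p\in(0,1/2)$ there are Gaussian channels $\Phi_1$ and $\Phi_2$, each with one input mode and with four and two output modes respectively, such that
\be
S_p^\G(\Phi_1\otimes\Phi_2)<S_p(\Phi_1)+S_p(\Phi_2) \label{viol1}
\ee
and
\be
S_p^\G(\Phi_1\otimes\Phi_2)<\bar S_p^\G(\Phi_1)+\bar S_p^\G(\Phi_2). \label{viol2}
\ee
In particular, none of $S_p$, $S_p^\G$ and $\bar S_p^\G$ is additive on Gaussian channels.}

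\pf Choose $\beta>0$ with $(1+\beta^2)^{q/2}>2$, and let
\be
G(z)=\begin{pmatrix}1&\beta\\ \beta&z\end{pmatrix},\qquad g(z)=T(G(z)).
\ee
This is a pencil with $n=1$ and $U=V=(0,1)^T$.

We first locate two minima of $g$. By scaling, $\int_0^\infty\ln(1+x/u)u^{p-1}du$ is a positive multiple of $x^p$. Hence $g(z)$ is a positive multiple of
\be
\int_0^\infty\ln\Big(1+\frac{1+2\beta^2+|z|^2}{u}+\frac{|z-\beta^2|^2}{u^2}\Big)u^{p-1}du .
\ee
It follows that $g({\rm Re}\,z)\leq g(z)$, so $g$ has a real global minimizer $z_0$. Let $z_1=\beta^2$. Then $z_0\neq z_1$, because
\be
g(-1)=2(1+\beta^2)^{q/2}<(1+\beta^2)^q=g(z_1).
\ee
The largest singular value $s(z)\geq1$ of $G(z)$ is Lipschitz in $z$, and the other one is $|z-z_1|/s(z)$. Thus, near $z_1$,
\be
g(z)\geq g(z_1)-c_1|z-z_1|+c_2|z-z_1|^q
\ee
with $c_2>0$. As $q<1$, the point $z_1$ is a strict local minimum. We can therefore choose $c$ strictly between $z_0$ and $z_1$ such that
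\be
3\tau:=g(c)-g(z_1)>0 .
\ee

Let $G'$ be obtained from $G$ by imposing $z=c$ through \eq{gadget}, with $a=b=1$. Up to the order of rows and columns, $G'\oplus G$ is then the pencil obtained from $G\oplus G$ by imposing $Z_{11}=c$. Put $R=\|G(c)\|\geq1$, and take $\eta>0$ with
\be
R^q\eta\leq\tau,\qquad 1/\eta\geq\max\{g(c),|z_0|,|z_1|\}.
\ee
Fix $\kappa$ large enough for Lemma 3 to apply to both constraints.

Consider $N$ copies of $G$. A unitary triangularization of $Z$ makes $G(Z)$ block triangular, with diagonal blocks $G(\lambda_j(Z))$. By (F2),
\be
m_N(G)\geq Ng(z_0). \label{sep1}
\ee
Next consider $N$ copies of $G'$. If ${\cal E}(Z)\leq Ng(c)$, then $T_1(Z-c\id)\leq\eta N$ by (ii). In that case (i) and (F1) give
\be
{\cal E}(Z)\geq T_R(G(Z))\geq T_R(G(c\id))-T_R(Z-c\id)\geq N(g(c)-\tau).
\ee
The same bound is trivial if ${\cal E}(Z)>Ng(c)$. Together with \eq{sep1}, this shows that for all $N$
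\be
m_N(G')+m_N(G)\geq N\big[2\kappa^{2q}+g(z_0)+g(z_1)+2\tau\big]. \label{sep2}
\ee

For the direct sum, the constraint can be met at a lower cost. Since $c$ lies between $z_0$ and $z_1$, there is a real rotation $O$ such that $Z=O\,{\rm diag}(z_0,z_1)\,O^T$ has $Z_{11}=c$. The matrix $(G\oplus G)(Z)$ is orthogonally equivalent to $G(z_0)\oplus G(z_1)$. By (iii),
\be
m(G'\oplus G)\leq2\kappa^{2q}+g(z_0)+g(z_1)+\tau . \label{joint}
\ee
Take $\Phi_1=\Phi_{G',\delta}$ and $\Phi_2=\Phi_{G,\delta}$. For small $\delta$, Eqs.~(\ref{sep2}) and (\ref{joint}) imply \eq{viol2} by Lemma 1, and \eq{viol1} by Lemmas 1 and 2. \done

We turn to repeated uses of one channel. Consider a finite system of equations
\be
\sum_{v=1}^ka_{iv}P_v=c_i\id,\qquad i=1,\dots,I, \label{system}
\ee
with rational coefficients, whose unknowns are orthogonal projections. The next lemma shows that $N$ uses of a channel can test its solvability in dimension $N$. The underlying fact is that $T(A)+T(\id-A)\geq N$ for every $N\times N$ matrix $A$, with near equality only if $A$ is close to a projection.

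\claim{Lemma 4}{\em For each system (\ref{system}) and each $\varepsilon>0$ there are a rational pencil $G$ and numbers $C,\tau>0$ such that, for every $N$:
\begin{itemize}
\item[(a)] if the system has a solution in real $N\times N$ orthogonal projections, then $m_N(G)\leq N(C+\tau)$;
\item[(b)] if $m_N(G)\leq N(C+2\tau)$, then there are orthogonal projections on ${\mathbb C}^N$ with $\|\sum_va_{iv}P_v-c_i\id\|_1\leq\varepsilon N$ for all $i$.
\end{itemize}
For rational $p$ and $\varepsilon$, the construction is effective.}

\pf Enlarge the system by unknowns $P_{k+1},\dots,P_{2k}$ and the equations $P_v+P_{v+k}=\id$ for $v\leq k$. Let $\tau\in(0,1)$ be a rational number to be fixed below.

Start from the pencil $G_0(Z)=Z$ with $n=2k$. Use Lemma 3 repeatedly to impose $Z_{vw}=0$ for each pair $v\neq w$, and $\sum_{v,w}a_{iv}Z_{vw}=c_i$ for each equation of the enlarged system. Let there be $J$ such constraints $\Delta_j$, leading to pencils $G_1,\dots,G_J=G$. Write $C_j=2\sum_{i\leq j}\kappa_i^{2q}$, with $C_0=0$. At step $j$ we use a parameter $\eta_j$ with
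\be
\eta_j\leq\tau/J,\qquad 1/\eta_j\geq k+2+C_{j-1}.
\ee
Finally, put $C=k+C_J$.

For (a), take $Z=\bigoplus_{v=1}^{2k}P_v$. This matrix is symmetric, satisfies all constraints, and has $\|Z\|\leq1$ and $T(Z)=kN$. Applying (iii) at each step gives the claim.

For (b), let $Z$ be a minimizer. By (i), $T(G_j(Z))-NC_j$ is non-decreasing in $j$, so it never exceeds $N(k+2\tau)$. In particular, the excess at step $j$ is at most $N/\eta_j$. Using (ii), we obtain
\be
T(Z)\leq N(k+2\tau),\qquad T_1(\Delta_j(Z))\leq\tau N\quad\text{for all }j.
\ee
In the rest of the proof, implied constants are explicit and depend only on $q$ and on the system. Write $Z_v=Z_{vv}$. Removing the off-diagonal blocks with the help of (F1) gives
\be
\sum_{v=1}^{2k}T_2(Z_v)\leq kN+O(\tau N),\qquad
L\Big(\sum_va_{iv}Z_v-c_i\id\Big)=O(\tau N), \label{approx}
\ee
the latter for every equation of the enlarged system. Since $L(\id)=N$, the added equations and (F1) imply $\sum_vL(Z_v)\geq kN-O(\tau N)$. Therefore
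\be
\sum_v\big[T_2(Z_v)-L(Z_v)\big]=O(\tau N). \label{defect}
\ee

Concavity on $[0,1]$ and on $[1,2]$ shows that, for all $s\geq0$,
\be
\min\{s,2\}^q-\min\{s,1\}\geq c_q\min\{s,|s-1|,1\},\qquad
c_q=\min\{2^{1-q}-1,\,2^q-1\}>0 .
\ee
Round each singular value of $Z_v$ to the nearer of $0$ and $1$. By \eq{defect}, the resulting partial isometries $A_v$ satisfy $L(Z_v-A_v)=O(\tau N)$. We have ${\rm rank}\,A_v=L(A_v)$, and $\|A\|_1\leq\max\{1,\|A\|\}L(A)$ for any matrix $A$. Hence \eq{approx} yields
\be
\sum_v{\rm rank}\,A_v\leq kN+O(\tau N),\qquad
\Big\|\sum_va_{iv}A_v-c_i\id\Big\|_1=O(\tau N). \label{piso}
\ee
Taking traces in the added equations gives $\sum_v{\rm Re}\,\tr A_v\geq kN-O(\tau N)$. The projections $P_v=A_v^\dagger A_v$ satisfy $A_vP_v=A_v$, and so
\be
\sum_v\|A_v-P_v\|_2^2=2\sum_v({\rm rank}\,A_v-{\rm Re}\,\tr A_v)=O(\tau N).
\ee
By the Cauchy--Schwarz inequality, $\|A_v-P_v\|_1=O(\sqrt\tau N)$. In view of \eq{piso}, the $P_v$ solve each equation up to $O(\sqrt\tau N)$ in trace norm. It remains to choose $\tau$ small enough. \done

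A first consequence is that no fixed number of uses is sufficient.

\claim{Proposition 3}{\em For every $p\in(0,1/2)$ and every integer $M\geq2$ there is a Gaussian channel $\Phi$ such that
\be
\frac1M\,S_p^\G(\Phi^{\otimes M})<\frac1N\,S_p(\Phi^{\otimes N})\qquad\text{for all }1\leq N<M .
\ee
In particular, multiplicativity fails for two identical channels.}

\pf Apply Lemma 4 with $\varepsilon=1/M^2$ to the single equation
\be
P_1+\dots+P_{M+1}=(1+1/M)\,\id .
\ee
It is solved in ${\mathbb R}^M$ by the projections onto the vertex directions of a regular simplex centred at the origin. Hence $m_M(G)\leq M(C+\tau)$. In dimension $N<M$, the traces of the two sides differ by an integer minus $N/M$. This difference has modulus at least $1/M>\varepsilon N$, so $m_N(G)>N(C+2\tau)$. Only finitely many $N$ are involved. By Lemmas 1 and 2, $\Phi=\Phi_{G,\delta}$ has the required property for small $\delta$. \done

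For the last statement we use the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}. It provides an algorithm that maps a Turing machine to a two-player game, with finite sets of questions $x,y$ and answers $a,b$, such that:
\begin{itemize}
\item If the machine halts, there are projective measurements $\{P_{xa}\}_a$ and $\{P'_{yb}\}_b$ on one finite-dimensional space with $P_{xa}P'_{yb}=0$ for every losing tuple $(x,y,a,b)$.
\item If it does not halt, no finite-dimensional entangled strategy wins with probability above $1/2$.
\end{itemize}
Here a tuple is called losing if $(x,y)$ is asked with positive probability and the answers $(a,b)$ are rejected. The first item is the perfect projective and consistent strategy of Ref.~\cite{MIP}, restricted to the support of the shared state.

\claim{Proposition 4}{\em Let $p\in(0,1/2)$ be rational. There is no algorithm which, given the matrices $X,Y$ of a Gaussian channel $\Phi$ with real algebraic entries, returns $\bar S_p^\G(\Phi)$ up to an additive error of at most $1$.}

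\pf Given a Turing machine, form the game above, and let $\nu$ be its number of answer pairs. Apply Lemma 4 with $\varepsilon=1/(32\nu)$ to the system
\be
\sum_aP_{xa}=\id,\qquad\sum_bP'_{yb}=\id,\qquad P_{xa}+P'_{yb}+P''_{xyab}=\id , \label{game}
\ee
which has one equation of the last kind for each losing tuple.

If the machine halts, the system has a finite-dimensional solution. Regarding the complex space as a real space of twice the dimension gives a real solution. Thus $m_N(G)\leq N(C+\tau)$ for some $N$.

Conversely, suppose that $m_N(G)\leq N(C+2\tau)$ for some $N$. Then there are projections that satisfy \eq{game} up to $\varepsilon N$ in trace norm. For a losing tuple, $A=P_{xa}+P'_{yb}$ is within $\varepsilon N$ of a projection, so
\be
2\,\tr[P_{xa}P'_{yb}]=\tr[A^2-A]\leq4\varepsilon N .
\ee
To obtain exact measurements, put $\Sigma_x=\sum_aP_{xa}$ and $D_x=\max\{\Sigma_x,\id\}^{-1/2}$. Then $\|\id-D_x\|_1\leq\varepsilon N$, and the operators $D_xP_{xa}D_x$ sum to $\min\{\Sigma_x,\id\}$. Add the remainder $\id-\min\{\Sigma_x,\id\}$, whose trace is at most $\varepsilon N$, to one of them. The result is a measurement whose elements are within $3\varepsilon N$ of the $P_{xa}$ in trace norm.

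Do the same for the second player, and transpose that player's operators. On a maximally entangled state, each rejected pair of answers now has probability at most $8\varepsilon$ given the questions. The strategy wins with probability at least $1-8\varepsilon\nu=3/4$, so the machine halts.

We conclude that $\inf_Nm_N(G)/N$ is at most $C+\tau$ if the machine halts, and at least $C+2\tau$ otherwise. Lemma 1 is effective and uniform in $N$. We can therefore compute a rational $\delta$ and rational numbers $t_-<t_+$ such that $\bar S_p^\G(\Phi_{G,\delta})\leq t_-$ in the first case and $\bar S_p^\G(\Phi_{G,\delta})\geq t_+$ in the second. Since $\bar S_p^\G(\Phi^{\otimes l})=l\,\bar S_p^\G(\Phi)$, a tensor power enlarges this gap beyond $2$. An algorithm as in the statement would then decide the halting problem. \done

\section{Comments and outlook}\label{comme}

Propositions 1 and 2 decide the multiplicativity question of Ref.~\cite{SEW} at every positive order: under Gaussian inputs, it holds for all Gaussian channels exactly when $p\geq1/2$. In that range $\bar S_p^\G=S_p^\G$ is an optimization over the covariance matrices of a single use. At any smaller rational order the same quantity is uncomputable.

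The violations in \eq{viol1} and in Proposition 3 hold against arbitrary competing inputs. Thus the additivity theorem of Ref.~\cite{GA2} cannot be extended to any $p<1/2$. The majorization theorem of Refs.~\cite{MGH,GHM} does not extend to general Gaussian channels either. Since $S_p$ is Schur concave, the output of the entangled input in Proposition 2 is not majorized by the output of any product input.

The gap per use in our examples is small, of order $\delta^{2p}$, and we have not optimized it. By \eq{viol2}, however, the violation under Gaussian inputs for the pair $\Phi_1^{\otimes N},\Phi_2^{\otimes N}$ grows linearly in $N$, and so can be made arbitrarily large.

Some ideas behind Propositions 3 and 4 have precedents in finite dimensions. Projections summing to a multiple of the identity were used to study quantum correlations in Ref.~\cite{DPP}. The need for unboundedly many channel uses was shown for the quantum capacity in Ref.~\cite{Unbounded}. Undecidability results for capacities, based on Ref.~\cite{MIP} or its refinements, appear in Refs.~\cite{BMZ,Uncomp}.

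Two questions are not settled here. We make no claim about non-Gaussian inputs for $1/2\leq p<1$. Also, Lemma 2 is not uniform in $N$, so \eq{viol2} and Proposition 4 concern Gaussian inputs only. It would be interesting to know whether the unrestricted asymptotic optimum is uncomputable as well.

\appendix

\section{Squeezing parameters of pure Gaussian states}\label{squeeze}

We prove \eq{sandwich}. The state (\ref{barg}) is the vacuum of the canonical annihilation operators $D=A(\partial-Qw)$, where $A=(\id-QQ^\dagger)^{-1/2}$. Such a set of operators is unique up to multiplication by a unitary matrix.

Applying the parity $y\mapsto-y$ gives a second state, whose matrix $Q'$ differs from $Q$ by the sign of the off-diagonal blocks. Let $D'$ and $A'$ be the corresponding objects. The commutators $[D_i,D'_j]$ form the matrix
\be
A(Q-Q')A'^T=2A\begin{pmatrix}0&H\\H^T&0\end{pmatrix}A'^T . \label{comm}
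\ee
Its singular values depend only on the two states, and they do not change if the same Gaussian unitary is applied to both. The local unitaries that produce the normal form commute with the parity of $E$. We may therefore compute these singular values in the normal form, where the diagonal blocks of $Q$ vanish and $H={\rm diag}(\tanh r_j)$. They are
\be
\frac{2\tanh r_j}{1-\tanh^2r_j}=\sinh2r_j ,
\ee
each occurring twice. In the original coordinates, the central matrix in \eq{comm} has the singular values $s_j(H)$, each twice. The singular values of $A$ and $A'$ lie between $1$ and $(1-\|Q\|^2)^{-1/2}$, and \eq{sandwich} follows.

\section{Truncation of large singular values}\label{trunc}

We prove \eq{cut}. Write $Z=O\,{\rm diag}(s_j(Z))\,O^T$ with $O$ unitary (Takagi's factorization). For $t\in[2\lambda/\ell,R/2]$, let $k(t)$ be the number of singular values above $t$, and let $Z_t$ be obtained by setting them to zero. Then $Z_t$ is symmetric, and
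\be
\|G(Z_t)\|\leq\lambda+\|Z_t\|\leq2t\leq R .
\ee
The difference $G(Z)-G(Z_t)$ has rank at most $k(t)$. By (F3),
\be
T(G(Z_t))\leq k(t)(2t)^q+T_R(G(Z)).
\ee
If $s_j(Z)>t$, then $s_j(G(Z))\geq\ell s_j(Z)-\lambda>\ell t/2$. Substituting $s=\ell t/2$, we find
\be
\int_{2\lambda/\ell}^{R/2}k(t)(2t)^q\,\frac{dt}{t}
\leq\Big(\frac4\ell\Big)^q\int_0^R\#\{j:s_j(G(Z))>s\}\,s^{q-1}ds
=\frac{(4/\ell)^q}{q}\,T_R(G(Z)).
\ee
The interval has measure $\ln[\ell R/(4\lambda)]$ with respect to $dt/t$. Hence $k(t)(2t)^q\leq\omega\,T_R(G(Z))$ for some $t$, and we take $Z'=Z_t$.

\section{Inputs with nearly pure outputs}\label{coherent}

Let $G$ be a fixed pencil, and let $\psi_\delta$ be unit vectors with $\tr[\Phi_{G,\delta}(\psi_\delta)^2]\to1$ as $\delta\to0$. We show that, up to displacements and phases, $\psi_\delta$ tends to the vacuum in norm. The same then holds for $J_\delta\psi_\delta$, because $J_\delta$ is an isometry that maps the vacuum to a multiple of $e^{\delta x^T\Lambda y}$. The statement is a stable form of the characterization of coherent states by beam splitters \cite{AFLP,Cuesta}. We give a proof that needs no energy bound.

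We first pass to $\delta=0$. By Plancherel's identity,
\be
\tr[\Phi_{G,\delta}(\psi)^2]=\frac1{(2\pi)^d}\int|\chi_\psi(X_\delta\xi)|^2e^{-\xi^TY_\delta\xi/2}\,d^{2d}\xi
=\int|\chi_\psi|^2\,d\mu_\delta ,
\ee
where $\mu_\delta$ is the image of the Gaussian weight under $X_\delta$. On each of the two quadratures, $X_0$ acts as $U^T$ and $Y_0$ as $\id-UU^T$. Since $U$ and $V$ are injective and $U^TU+V^TV=\id$, the map $X_0$ is surjective and $Y_0>0$. Hence $\mu_\delta$ has a non-degenerate Gaussian density for small $\delta$, and $\mu_\delta\to\mu_0$ in total variation. As $|\chi_\psi|\leq1$, we obtain $\tr[\Phi_{G,0}(\psi_\delta)^2]\to1$.

Next take two copies of $\psi=\psi_\delta$, and pass to the sums and differences of corresponding modes. The purity of the output is the expectation of the swap of the two copies of $B$, that is, of the parity of their difference modes. Compress this parity with $J_0\otimes J_0$. The result acts on the input difference modes as the second quantization of $V^TV-U^TU$, a matrix of norm $\theta<1$. If $\Pi$ projects onto the vacuum of these modes, then
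\be
\tr[\Phi_{G,0}(\psi)^2]\leq\langle\Pi\rangle+\theta(1-\langle\Pi\rangle),
\ee
with expectations taken in $\psi\otimes\psi$. Therefore $\epsilon^2:=1-\langle\Pi\rangle\to0$.

In terms of coherent states, $\Pi=(2/\pi)^n\int|\alpha,\alpha\rangle\langle\alpha,\alpha|\,d^{2n}\alpha$. Consequently
\be
1-\epsilon^2=(2/\pi)^n\int|\langle\alpha|\psi\rangle|^4d^{2n}\alpha\leq2^n\max_\alpha|\langle\alpha|\psi\rangle|^2 .
\ee
The maximum is attained, since the overlap is continuous and vanishes at infinity. Displace $\psi$ so that it is attained at $\alpha=0$. This does not change $\langle\Pi\rangle$. The Bargmann function $f$ of $\psi$ then satisfies $|f(0)|^2\geq2^{-n}(1-\epsilon^2)$ and $\partial f(0)=0$.

The range of $\Pi$ consists of functions of $z+z'$, so
\be
f(z)f(z')=\phi(z+z')+\varrho(z,z'),\qquad\|\varrho\|=\epsilon .
\ee
The terms of degree one in $z'$ vanish on the left. Hence $\sum_i\|\partial_i\phi\|^2\leq\epsilon^2$. This sum is the expectation of the photon number in $\phi$, so $\|\phi-\phi(0)\|\leq\epsilon$. The terms of degree zero in $z'$ now give
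\be
|f(0)|\,\|f-f(0)\|\leq2\epsilon .
\ee
As $|f(0)|$ is bounded away from zero, $f$ tends to the vacuum up to a phase.

\end{document}
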